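\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\idim}{\overline{\dim}_\theta}
\newcommand{\bdim}{\overline{\dim}_B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Reduction of intermediate dimension by an explicit metric]{Quasisymmetric reduction of intermediate dimension by an explicit metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser and Tyson proved that a totally bounded metric space of $\theta$-intermediate dimension less than one has conformal $\theta$-intermediate dimension zero. Their argument rests on Kovalev's construction of quasisymmetric maps of Banach spaces. We give a short, self-contained proof in which the new metric is defined by a formula and estimated using the triangle inequality and Jensen's inequality. The construction also yields Kovalev's theorem on conformal dimension, and the vanishing of the conformal Assouad spectrum with no doubling hypothesis. Separately, we give a short proof of the Fraser--Tyson bound for the Sobolev distortion of intermediate dimension.
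\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{sec:introduction}

A basic problem in mapping theory is to decide how far the dimension of a space can be changed by maps of a given class. For quasisymmetric maps there is a threshold at dimension one: an interval cannot be compressed at all, whereas a space of smaller dimension can be compressed as much as one likes. Kovalev \cite{Kov} established this for the Hausdorff and box-counting dimensions, and Fraser and Tyson \cite{FT} used his construction to treat the intermediate dimensions. The purpose of this paper is to prove their theorem directly from the definitions.

\subsection{Notions of metric dimension}

Let $(X,d)$ be a nonempty, totally bounded metric space, and write $N(X,r)$ for the least size of a cover of $X$ by sets of diameter at most $r$. The (upper) \emph{box-counting dimension} is
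$$
\bdim X=\limsup_{r\to0}\frac{\log N(X,r)}{\log(1/r)}.
$$
For $0<\theta<1$, the (upper) \emph{intermediate dimension} $\idim X$ of Falconer, Fraser and Kempton \cite{FFK} is defined like the Hausdorff dimension $\dim_H X$, except that all diameters in a cover must lie in a window $[\delta^{1/\theta},\delta]$. Section \ref{sec:background} has the details. We write $\dim_{qH}X=\inf_{0<\theta<1}\idim X$ for the \emph{quasi-Hausdorff dimension}. Finally, the \emph{Assouad spectrum} $\dim_A^\theta X$ is the infimum of the exponents $s$ admitting a bound $N(B(x,R),r)\le C(R/r)^s$ for all $x\in X$ and $0<r\le R^{1/\theta}\le1$.

\subsection{Conformal dimension}

A metric $\rho$ on $X$ is \emph{quasisymmetrically equivalent} to $d$ if it induces the same topology and, for some homeomorphism $\eta$ of $[0,\infty)$,
$$
\frac{\rho(x,y)}{\rho(x,y')}\le\eta\left(\frac{d(x,y)}{d(x,y')}\right)\qquad\text{whenever } x\ne y'.
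$$
For each notion of dimension, the \emph{conformal dimension} $C\dim X$ is the infimum of $\dim(X,\rho)$ over such metrics; the concept goes back to Pansu \cite{P}. Tyson conjectured in \cite{Ty00} that dimension below one can always be lowered, and proved this for Assouad dimension in \cite{Ty01}. Kovalev \cite{Kov} showed that $\dim X<1$ forces $C\dim X=0$ for $\dim=\dim_H$ and for $\dim=\bdim$. Our subject is the following extension, which is \cite[Theorem 1.1]{FT}.

\begin{thm}[Fraser--Tyson]\label{th:main}
For $0<\theta<1$, every totally bounded metric space $X$ with $\idim X<1$ satisfies $C\idim X=0$.
\end{thm}

We prove it in a stronger form, which also contains \cite[Theorem 1.2]{FT}. The doubling assumption made there is not needed.

\begin{thm}\label{th:strong}
Let $(X,d)$ be totally bounded with $\dim_{qH}X<1$. For each $\eps>0$ there is a metric $\rho$, quasisymmetrically equivalent to $d$, with $\bdim(X,\rho)<\eps$. Consequently,
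$$
C\idim X=C\bdim X=C\dim_A^\theta X=0\qquad\text{for all }0<\theta<1.
$$
\end{thm}

The proof of Theorem \ref{th:main} in \cite{FT} embeds $X$ in a Banach space, applies \cite[Corollary 4.2]{Kov}, and finishes using the continuity of $\idim$ in $\theta$. The difficulty lies in the cited corollary, which Kovalev obtains through the theory of accretive maps. We use none of these steps. Instead, we collect efficient covers of $X$ at all dyadic scales into one family of balls $B(z_j,r_j)$, and set
\begin{equation}\label{eq:intro-formula}
\rho(x,y)=\sup_{a\in X}\left|\int_{d(a,x)}^{d(a,y)}\Bigl(\sum_j\frac{r_j^t}{|u-d(a,z_j)|^s}\Bigr)^{-M}du\right|,
\end{equation}
where $t<s<1$ and $M$ is large. The triangle inequality for $\rho$ is automatic. A two-sided estimate, Lemma \ref{lem:two-sided}, shows at once that $\rho$ is quasisymmetrically equivalent to $d$ and that it shrinks every ball of the family.

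Several earlier ideas lie behind \eqref{eq:intro-formula}. The strategy of shrinking a summable family of balls by superposing singular kernels is Kovalev's \cite{Kov}; see also \cite{KMW} for the link between Riesz potentials and quasiconformal maps. The sum in \eqref{eq:intro-formula} is an $A_1$ weight in the variable $u$, in the spirit of Coifman and Rochberg \cite{CR}. Integrating a weight to obtain a quasisymmetric deformation goes back to Beurling and Ahlfors \cite{BA} on the line, and to David and Semmes \cite{DS} in $\R^n$. Using distance functions as coordinates is the device of Fr\'echet and Kuratowski. Our contribution is the observation that the one-dimensional construction, carried out separately in each of these coordinates, produces a quasisymmetric deformation of an arbitrary metric space.

Among recent works, Kovalev \cite{Kov26} lowers dimension by applying singular functions to the coordinates of $\R^n$, obtaining bi-H\"older rather than quasisymmetric maps. Qiu and Wang \cite{QW}, following Miller and Tian \cite{MT}, lower the dimension of measures quasisymmetrically by means of weighted hyperbolic fillings. We refer to \cite{Ty26} for a survey of the area.

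\subsection{Sobolev distortion of intermediate dimension}

The other principal estimate of \cite{FT} also has a short proof. It extends results of Gehring and V\"ais\"al\"a \cite{GV} and of Kaufman \cite{Kau}. For $p>n$ put $\tau_p(\sigma)=p\sigma/(p-n+\sigma)$.

\begin{thm}[Fraser--Tyson]\label{th:sobolev}
Suppose that $f\in W^{1,p}(\Omega:\R^m)$ is continuous, where $\Omega\subset\R^n$ is a domain and $p>n\ge1$. Then
$$
\idim f(E)\le\tau_p(\idim E)
$$
for every compact $E\subset\Omega$ and every $0<\theta<1$.
\end{thm}

The argument in \cite{FT} passes to dyadic covers, runs Kaufman's stopping time, and estimates four families of sets. Its extension to metric spaces in \cite{AC} is also based on dyadic cubes. Like these authors we start from Morrey's inequality, but we then encode the cover and the energy of $f$ in a single measure and apply the Vitali lemma once, in the target.

\subsection{Outline of the paper}

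Section \ref{sec:background} restates the definition of intermediate dimension in terms of balls. Theorems \ref{th:main} and \ref{th:strong} are proved in section \ref{sec:lowering}, and Theorem \ref{th:sobolev} in section \ref{sec:sobolev}; these two sections are independent. Section \ref{sec:comments} contains a closing comment and a question.

\section{Background and notation}\label{sec:background}

All balls are closed and have positive radius. A subscript on a ball indicates the metric or the ambient space.

As in \cite{Ban,FT}, we regard a totally bounded space $X$ as a subset of a uniformly perfect space $Z$, such as $\ell^\infty$. Thus there is $c\in(0,1)$ with $\diam B_Z(z,r)\ge cr$ whenever $0<r<\diam Z$. For $0<\theta<1$, the number $\idim X$ is the infimum of those $\sigma>0$ with the following property: given $\eps>0$, for all sufficiently small $\delta$ there is a cover of $X$ by sets $A_i\subset Z$ with
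$$
\delta^{1/\theta}\le\diam A_i\le\delta\qquad\text{and}\qquad\sum_i(\diam A_i)^\sigma<\eps.
$$
The next lemma is a routine reformulation. It shows in passing that the choice of $Z$ is irrelevant.

\begin{lem}\label{lem:balls}
Let $X$ be totally bounded and let $0<\theta<1$.
\begin{itemize}
\item[(i)] If $\sigma>\idim X$, then for all small $\delta$ one can cover $X$ by balls $B(z_i,r_i)$, $z_i\in X$, with $\delta^{1/\theta}\le r_i\le\delta$ and $\sum_i r_i^\sigma\le1$. Such a cover has at most $\delta^{-\sigma/\theta}$ members.
\item[(ii)] Let $\tau>0$ and $L\ge1$. Suppose that for all small $\Delta$ one can cover $X$ by balls $B(y_i,LR_i)$, $y_i\in X$, with $\Delta^{1/\theta}\le R_i\le\Delta$ and $\sum_iR_i^\tau\le L$. Then $\idim X\le\tau$.
\end{itemize}
In particular, $\idim X\le\bdim X$.
\end{lem}

\begin{proof}
For (i), take a cover from the definition with $\eps=1$ and discard the sets that miss $X$. Choose $z_i\in A_i\cap X$ and $r_i=\diam A_i$. Each ball contributes at least $\delta^{\sigma/\theta}$ to the sum, which gives the count.

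For (ii), take $\Delta=\delta/(2L)$ and $A_i=B_Z(y_i,\max\{LR_i,\delta^{1/\theta}/c\})$. For small $\delta$ we have $\delta^{1/\theta}\le\diam A_i\le\delta$. Also $\diam A_i\le CR_i$, where $C=2(2L)^{1/\theta}/c$. So for $\sigma>\tau$ we get $\sum_i(\diam A_i)^\sigma\le C^\tau L\,\delta^{\sigma-\tau}\to0$.

The last assertion follows from (ii) with $\tau>\bdim X$, $L=1$ and $R_i=\Delta$.
\end{proof}

\section{Quasisymmetric reduction of intermediate dimension}\label{sec:lowering}

Theorems \ref{th:main} and \ref{th:strong} will be deduced from the following statement, in which nothing is assumed about the space.

\begin{thm}\label{th:shrink}
Let $\{B_d(z_j,r_j)\}$ be a nonempty countable family of balls in a metric space $(X,d)$, with $\sum_jr_j^t<\infty$ for some $0<t<1$. For each $\kappa>1$ there is a metric $\rho$ on $X$, quasisymmetrically equivalent to $d$, such that
$$
B_d(z_j,r_j)\subset B_\rho(z_j,r_j^\kappa)\qquad\text{for all }j.
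$$
\end{thm}

\subsection{Proof of Theorem \ref{th:shrink}}

Fix $s\in(t,1)$ and put $M=(\kappa-1)/(s-t)$. For $a\in X$ and $u\ge0$ let
$$
V_a(u)=\sum_j\frac{r_j^t}{|u-d(a,z_j)|^s}\in(0,\infty].
$$
A single term of the sum shows that $V_a^{-M}$ is locally bounded, with the convention $\infty^{-M}=0$. Define
$$
\rho(x,y)=\sup_{a\in X}\left|\int_{d(a,x)}^{d(a,y)}V_a(u)^{-M}\,du\right|.
$$
As a supremum of pseudometrics, $\rho$ is symmetric, vanishes on the diagonal, and satisfies the triangle inequality. We compare it with $\omega(x,d(x,y))$, where for $r>0$
$$
U(x,r)=\sum_j\frac{r_j^t}{(r+d(x,z_j))^s}\in(0,\infty),\qquad\omega(x,r)=r\,U(x,r)^{-M}.
$$

\begin{lem}\label{lem:two-sided}
Let $K=4/(1-s)$. If $r=d(x,y)>0$, then
\begin{equation}\label{eq:two-sided}
K^{-M}\omega(x,r)\le\rho(x,y)\le\omega(x,r).
\end{equation}
\end{lem}

\begin{proof}
Fix $a\in X$. The interval between $d(a,x)$ and $d(a,y)$ has length at most $r$, and each of its points $u$ satisfies
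$$
|u-d(a,z_j)|\le|u-d(a,x)|+|d(a,x)-d(a,z_j)|\le r+d(x,z_j).
$$
Hence $V_a\ge U(x,r)$ on this interval, and the upper bound follows.

For the lower bound we use the inequality
\begin{equation}\label{eq:kernel}
\frac1r\int_0^r\frac{du}{|u-b|^s}\le\frac{K}{(r+b)^s},\qquad b\ge0.
\end{equation}
If $b\le r$, direct integration bounds the left side by $2r^{-s}/(1-s)$. If $b>r$, then $|u-b|\ge b(1-u/r)$, which gives the bound $b^{-s}/(1-s)$. Since $\max\{r,b\}\ge(r+b)/2$, both cases yield \eqref{eq:kernel}.

Applying \eqref{eq:kernel} term by term, with $b=d(x,z_j)$, shows that the mean of $V_x$ over $[0,r]$ is at most $KU(x,r)$. Now take $a=x$ in the definition of $\rho$ and use Jensen's inequality for the convex function $v\mapsto v^{-M}$:
\[
\rho(x,y)\ge\int_0^rV_x^{-M}\,du\ge r\left(\frac1r\int_0^rV_x\,du\right)^{-M}\ge K^{-M}\omega(x,r).\qedhere
\]
\end{proof}

By \eqref{eq:two-sided}, $\rho$ is finite and positive off the diagonal, so it is a metric. The function $\omega(x,\cdot)$ is positive and increasing, and it tends to zero at $0$. Hence $\rho$ and $d$ induce the same topology.

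Next, for $\lambda>0$ and $b\ge0$ we have $\lambda r+b\le\max\{1,\lambda\}(r+b)$, and so
$$
\omega(x,\lambda r)\le\max\{\lambda,\lambda^{1+sM}\}\,\omega(x,r).
$$
Take $r=d(x,y')$ and $\lambda=d(x,y)/d(x,y')$. Then \eqref{eq:two-sided} shows that $\rho$ is quasisymmetrically equivalent to $d$, with $\eta(\lambda)=K^M\max\{\lambda,\lambda^{1+sM}\}$.

Finally, the $j$th term of the sum gives $U(z_j,r_j)\ge r_j^{t-s}$. So $d(z_j,y)\le r_j$ implies
$$
\rho(z_j,y)\le\omega(z_j,r_j)\le r_j^{1+(s-t)M}=r_j^\kappa.
$$
This proves Theorem \ref{th:shrink}.\qed

\subsection{Proof of Theorems \ref{th:main} and \ref{th:strong}}

Under the hypothesis of either theorem there are $\theta,\sigma,t\in(0,1)$ with $\idim X<\sigma<t$. For each integer $k\ge k_0$, where $k_0$ is large, Lemma \ref{lem:balls}(i) provides a cover of $X$ by at most $2^{k/\theta}$ balls $B_d(z_{ki},r_{ki})$ with $r_{ki}\le2^{-k}$ and $\sum_ir_{ki}^\sigma\le1$. Then
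$$
\sum_{k,i}r_{ki}^t\le\sum_k2^{-k(t-\sigma)}<\infty.
$$
Apply Theorem \ref{th:shrink} to all of these balls together, with any $\kappa>1$, and let $Y=(X,\rho)$. The $k$th cover shows that
$$
N(Y,2^{1-k\kappa})\le2^{k/\theta}\qquad\text{for all }k\ge k_0.
$$
Thus $Y$ is totally bounded. Since these scales form a geometric sequence,
$$
\bdim Y\le\frac1{\theta\kappa}.
$$
As $\kappa$ is arbitrary, the first assertion of Theorem \ref{th:strong} follows. Every intermediate dimension of $Y$ is at most $\bdim Y$, so all conformal intermediate dimensions of $X$ vanish. This proves Theorem \ref{th:main}.

For the Assouad spectrum we recall a standard estimate. Let $0<\vartheta<1$ and $\beta>\bdim Y$. If $0<r\le R^{1/\vartheta}\le1$, then $R/r\ge r^{\vartheta-1}$, and therefore
$$
N(B_\rho(y,R),r)\le N(Y,r)\le Cr^{-\beta}\le C(R/r)^{\beta/(1-\vartheta)}.
$$
Hence $\dim_A^\vartheta Y\le\bdim Y/(1-\vartheta)$, which tends to zero as $\kappa\to\infty$. This completes the proof of Theorem \ref{th:strong}.\qed

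\begin{rem}
Kovalev's theorem is recovered as well. Its box-counting version is contained in Theorem \ref{th:strong}. For the Hausdorff version, let $X$ be any metric space with $\dim_HX<t<1$. For each $k\ge1$ cover $X$ by balls with $\sum_ir_{ki}^t\le2^{-k}$, and apply Theorem \ref{th:shrink} to all of them. The $k$th cover then consists of sets of $\rho$-diameter at most $2r_{ki}^\kappa$, so $\dim_H(X,\rho)\le t/\kappa$.
\end{rem}

\section{Distortion of intermediate dimension by Sobolev maps}\label{sec:sobolev}

We need two classical facts. The first is Morrey's inequality \cite[Section 4.5]{EG}: for $f$ as in Theorem \ref{th:sobolev} there is a constant $C_0=C_0(n,m,p)$ such that
\begin{equation}\label{eq:morrey}
|f(y)-f(x)|\le C_0\,r^{1-n/p}\Bigl(\int_{B(x,r)}|Df|^p\Bigr)^{1/p}\qquad\text{if }y\in B(x,r)\subset\Omega.
\end{equation}
The second is the Vitali lemma \cite[Theorem 1.2]{H}: a family of balls in $\R^m$ with bounded radii has a countable disjoint subfamily whose fivefold enlargements cover the union of the whole family.

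\begin{proof}[Proof of Theorem \ref{th:sobolev}]
Let $\sigma>\idim E$ and $\tau=\tau_p(\sigma)$, so that $\sigma/\tau=1-n/p+\sigma/p$. Given $\Delta>0$, put $\delta=\Delta^{\tau/\sigma}$. We take $\Delta$ so small that $2\delta<\dist(E,\R^n\setminus\Omega)$ and Lemma \ref{lem:balls}(i) provides a cover of $E$ by Euclidean balls $B_i=B(z_i,r_i)$. Let $\nu$ be the measure on $\R^n$ with density
$$
|Df|^p\chi_\Omega+\sum_i\frac{r_i^\sigma}{|B_i|}\,\chi_{B_i},
$$
where $|B_i|$ is the volume of $B_i$. Its total mass is at most $\|Df\|_p^p+1$.

For $x\in E$ choose $i$ with $x\in B_i$, and set $R_x=r_i^{\sigma/\tau}\in[\Delta^{1/\theta},\Delta]$. The function $r\mapsto\nu(B(x,r))$ is continuous, tends to zero at $0$, and is at least $r_i^\sigma$ when $r=2r_i$. So there is a ball $D_x\subset\Omega$, centred at $x$ and of radius at most $2r_i$, with
$$
\nu(D_x)=r_i^\sigma=R_x^\tau.
$$
Since $(2r_i)^{1-n/p}r_i^{\sigma/p}\le2R_x$, inequality \eqref{eq:morrey} gives
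$$
f(D_x)\subset B(f(x),2C_0R_x).
$$
By the Vitali lemma there is a countable set $F\subset E$ such that the balls $B(f(x),2C_0R_x)$, $x\in F$, are disjoint and the balls $B(f(x),10C_0R_x)$, $x\in F$, cover $f(E)$. The sets $D_x$, $x\in F$, have disjoint images and are therefore disjoint. Hence
$$
\sum_{x\in F}R_x^\tau=\sum_{x\in F}\nu(D_x)\le\|Df\|_p^p+1.
$$
Lemma \ref{lem:balls}(ii) yields $\idim f(E)\le\tau_p(\sigma)$, and we let $\sigma\searrow\idim E$.
\end{proof}

\section{Open questions and further comments}\label{sec:comments}

The methods of \cite{Kov,FT} give additional information of a different kind: when $X$ lies in a separable Banach space, the reduction can be realised by a quasisymmetric self-map of that space \cite[Theorem 6.1]{FT}. This refinement is not part of Theorem \ref{th:main}, and we have not reproved it. Theorem \ref{th:shrink} does apply to any ambient space containing $X$, but it produces a new metric on that space rather than a self-map.

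\begin{ques}
For $X=\R^n$ with $n\ge2$, is the metric \eqref{eq:intro-formula} always bi-Lipschitz equivalent to the pullback of the Euclidean metric under a quasiconformal self-map of $\R^n$?
\end{ques}

\end{document}
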